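\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\para}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{open}{Open problem}

\title{Instantaneous staircasing for the fourth order regularization of the Perona-Malik equation with generic smooth data, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

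\begin{document}
\maketitle

\begin{abstract}
We study the fourth order regularization of the Perona-Malik equation in $\re^d$, with a smooth and compactly supported initial datum that does not depend on the regularization parameter.

We prove that, for a Baire generic datum, there is a sequence of parameters along which solutions become a staircase in a vanishing time in the whole supercritical region, and lose all the energy stored there. The time scale is sharp. In dimension one solutions are then frozen in that region for a positive time, while in higher dimension they move less than any power of time. For generic data this identifies, in the backward region and for small times, the only possible value of the limit conjectured by De Giorgi.

The main tool is a coarsening theorem for ancient periodic solutions, whose proof relies on analytic continuation with respect to the Bloch parameter.

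\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35B25, 35K35, 35B36, 35B10.

\medskip
\noindent{\bf Key words:} Perona-Malik equation, singular perturbation, staircasing, fast time, coarsening, ancient solutions, Bloch waves.
\end{abstract}

\section{Introduction}

Let us consider the Perona-Malik equation~\cite{PM}
\begin{equation}\label{PM}
u_t=\dive a(\nabla u),\qquad a(p):=\nabla\phi(p)=\frac{p}{1+|p|^2},\qquad \phi(p):=\frac12\log(1+|p|^2).
\end{equation}
It is forward parabolic where $|\nabla u|<1$, and backward in the direction of the gradient where $|\nabla u|>1$. Despite this, its numerical solutions behave well~\cite{Ki}. In the supercritical region the graph breaks almost immediately into flat pieces and steep pieces, and afterwards it hardly moves. This is the \emph{staircasing effect}.

\para{The fourth order regularization}

De Giorgi~\cite{DG} proposed to approximate (\ref{PM}) by
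\begin{equation}\label{eq}
u_t=\dive a(\nabla u)-\ep^2\Delta^2u,\qquad u(\cdot,0)=f,
\end{equation}
which is the gradient flow of the energy with density
\[
e_\ep(u):=\frac{\ep^2}{2}(\Delta u)^2+\phi(\nabla u).
\]
He conjectured that, for every $f\in C_c^\infty(\re)$, solutions converge almost everywhere as $\ep\to0^+$. The experiments of Bellettini, Fusco and Guglielmi~\cite{BFG} display an initial phase of vanishing duration, the \emph{fast time}, in which a microstructure appears in the supercritical region. A rapid loss of energy in this phase is conjectured in~\cite[Conjecture~4.1]{BFG}.

\para{Previous results}

Gobbino and Picenni~\cite{GP1,GP2} proved that, in dimension one, \emph{minimizers} of the energy with a fidelity term are staircases at a suitable scale. In~\cite{GP1} they single out as a challenge the passage from this variational picture to a theorem on the fast time of the evolution. The Gamma-limit that is relevant for long times was computed in~\cite{BF,BCG}. For coercive potentials in dimension one, the limit of the flow is identified in~\cite{BBMN} for well-prepared data, an assumption that removes the fast time.

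The closest result is the recent paper of Caselli, Freguglia and Picenni~\cite{CFP}, in dimension one. They prove De Giorgi's conjecture up to subsequences. They also construct smooth data, close to a smoothed triangular wave with critical slopes, that lose almost all their energy in a vanishing time along a sequence $\ep_n\to0$. They describe higher dimensions as out of reach at present. To our knowledge, fast time staircasing for (\ref{eq}) was not known for any dense set of smooth data.

The word ``generic'' is natural here. Many transcritical data admit local classical solutions of (\ref{PM})~\cite{GG}, and for this reason it is remarked in~\cite{CG} that staircasing should be expected at most for generic data.

\para{Our results}

We prove the following facts in every dimension.
\begin{itemize}
\item For a generic smooth datum, along a sequence $\ep_n\to0$, the whole supercritical region becomes a staircase in a vanishing time (Theorem~\ref{thm:generic}). For an arbitrary smooth datum the same holds for all small $\ep$, after a perturbation that vanishes in $C^\infty$ (Theorem~\ref{thm:all}).
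\item Any time much longer than $\ep^2|\log\ep|$ is enough, and no multiple of $\ep^2|\log\ep|$ is (Proposition~\ref{prop:sharp}).
\item After the fast time, solutions move in the supercritical region by at most $e^{-c/t}$. In dimension one they do not move at all for a positive time (Theorem~\ref{thm:after}).
\end{itemize}
We do not settle De Giorgi's conjecture. For a fixed datum our results hold along a sequence, and we do not describe the subcritical region.

\para{Overview of the technique}

At scale $\ep$ the datum looks like an affine function, which is linearly unstable. This does not suffice, because the instability may lead just to a periodic pattern with positive energy. One has to leave that pattern, and then the next one, an unbounded number of times. The general coarsening estimates of Kohn and Otto~\cite{KO} bound the speed of such a process from above, while we need to force it. For the role of intermediate patterns in the Cahn-Hilliard equation we refer to~\cite{Sch}.

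Smoothness is the main obstacle. A perturbation that is small in $C^\infty$ has amplitude below every power of $\ep$ at wavelength $\ep$, whereas $\nabla f$ changes by order $\ep$ over one wavelength. We thus use only modes that are amplified at almost the maximal rate, and we have to steer the entire cascade with a narrow band of frequencies.

Theorem~\ref{thm:coarse} says that this is possible. Its proof has two steps. First, we show that a narrow band always excites a mode of the current pattern whose growth rate is bounded from below. Otherwise, analytic continuation in the Bloch parameter would produce a solution of the adjoint equation that violates backward uniqueness. Second, we expand the perturbed solution to high order, following the scheme of Grenier~\cite{Gr}, and we show that it leaves the pattern in a positive fraction of the periods. This lowers the energy density by a definite amount.

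The behavior after the fast time follows from localized energy estimates, in the spirit of~\cite{GS}, and from an iteration of De Giorgi type.

\para{Structure of the paper}

Section~\ref{sec:statements} contains the statements, and section~\ref{sec:basic} some basic estimates. In section~\ref{sec:ancient} we introduce ancient solutions and state the coarsening theorem. In section~\ref{sec:proofs} we deduce the main results from it, and in section~\ref{sec:core} we prove it. Section~\ref{sec:open} lists some open problems.

\section{Statements}\label{sec:statements}

Let us fix $d\ge1$ and a closed ball in $\re^d$. Let $\D$ be the Fr\'echet space of smooth functions supported in that ball. The function $a$ vanishes at the origin, and it is bounded with all its derivatives. By standard semilinear theory~\cite{He}, for every $f\in\D$ problem (\ref{eq}) has a unique global solution $u_\ep^f$ that is continuous in time with values in every $H^m(\re^d)$, and it depends continuously on $f$. The \emph{supercritical region} of $f$ is
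\[
\Sigma(f):=\{x\in\re^d:|\nabla f(x)|>1\}.
\]
We fix once for all any family of times $t_\ep>0$ such that
\begin{equation}\label{tep}
\lim_{\ep\to0^+}t_\ep=0,\qquad\lim_{\ep\to0^+}\frac{t_\ep}{\ep^2|\log\ep|}=+\infty.
\end{equation}

\begin{defn}[Instantaneous staircasing]\label{defn:st}
Let $\ep_n\to0^+$, let $f_n\to f$ in $\D$, and let us set $u_n:=u_{\ep_n}^{f_n}$ and $t_n:=t_{\ep_n}$. We say that $\{u_n\}$ \emph{staircases instantaneously} if
\[
\lim_{n\to+\infty}\int_Ke_{\ep_n}(u_n(t_n))\,dx=0\qquad\text{for every compact set }K\subseteq\Sigma(f).
\]
\end{defn}

\begin{thm}[Generic data]\label{thm:generic}
For every sequence $\ep_n\to0^+$ there exists a residual set $\mathcal G\subseteq\D$ such that, for every $f\in\mathcal G$, a subsequence of $\{u_{\ep_n}^f\}$ staircases instantaneously.
\end{thm}

\begin{thm}[Arbitrary data]\label{thm:all}
For every $f\in\D$ there exists a family $f_\ep\to f$ in $\D$ such that $\{u_{\ep_n}^{f_{\ep_n}}\}$ staircases instantaneously for every sequence $\ep_n\to0^+$.
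\end{thm}

The next result explains the name, and describes what happens afterwards.

\begin{thm}[Staircasing and freezing]\label{thm:after}
Let $\{u_n\}$ staircase instantaneously, and let us set $E_0:=\int_{\re^d}\phi(\nabla f)\,dx$. Then the following statements hold true.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Flat and steep parts).} We have that $u_n(t_n)\to f$ in $L^2(\re^d)$, while $\nabla u_n(t_n)\to0$ locally in measure in $\Sigma(f)$. For every $A>0$,
\[
\nabla u_n(t_n)\,\mathbf 1_{\{|\nabla u_n(t_n)|>A\}}\to\nabla f\qquad\text{as distributions in }\Sigma(f).
\]
\item \emph{(Loss of energy).} It turns out that
\[
\limsup_{n\to+\infty}\int_{\re^d}e_{\ep_n}(u_n(t_n))\,dx\le E_0-\int_{\Sigma(f)}\phi(\nabla f)\,dx.
\]
\item \emph{(Any dimension).} If $K\subseteq\Sigma(f)$ is compact, and $\rho$ is its distance from the complement of $\Sigma(f)$, then for every $t>0$
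\[
\limsup_{n\to+\infty}\int_K\left\{e_{\ep_n}(u_n(t))+\frac{(u_n(t)-f)^2}{2t}\right\}dx\le E_0\exp\left(-\frac{\rho^2}{288\,t}\right).
\]
\item \emph{(Dimension one).} If $d=1$, then for every compact interval $I\subseteq\Sigma(f)$ there exists $\tau>0$, depending only on $f$ and $I$, such that
\[
\sup_{t\in[t_n,\tau]}\int_Ie_{\ep_n}(u_n(t))\,dx\to0,\qquad\sup_{t\in[0,\tau]}\int_I(u_n(t)-f)^2\,dx\to0.
\]
\end{enumerate}
\end{thm}

Combining Theorem~\ref{thm:generic} with statement~(4), we obtain the following.

\begin{cor}[De Giorgi's limit]
Let $d=1$. For every $f$ in a residual subset of $\D$ the following holds. If $u_\ep^f$ converges almost everywhere to some $u$ as $\ep\to0^+$, then for every compact interval $I\subseteq\Sigma(f)$ there exists $\tau>0$ such that $u(x,t)=f(x)$ almost everywhere in $I\times(0,\tau)$.
\end{cor}

Finally, the second condition in (\ref{tep}) cannot be relaxed.

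\begin{prop}[Sharpness of the time scale]\label{prop:sharp}
For every $f\in\D$ and every $N>0$,
\[
\lim_{\ep\to0^+}\ \sup\left\{\|\nabla u_\ep^f(t)-\nabla f\|_\infty:0\le t\le N\ep^2|\log\ep|\right\}=0.
\]
\end{prop}

\section{Basic estimates}\label{sec:basic}

We often use that $|a|\le1/2$, $|Da|\le1$, $|a|^2\le2\phi$, and $0\le p\cdot a(p)\le2\phi(p)$. If $u$ solves (\ref{eq}) and its initial energy is at most $E$, then the energy and the $L^2$ norm of $u$ are nonincreasing, and
\begin{equation}\label{global}
\int_0^{+\infty}\|u_t\|_2^2\,dt\le E,\qquad\|u(t)-u(0)\|_2^2\le Et.
\end{equation}
We write $e$ for $e_\ep(u)$ and $a$ for $a(\nabla u)$, and we introduce the flux $J:=a-\ep^2\nabla\Delta u$, so that $u_t=\dive J$.

\begin{lemma}[Localized energy]\label{lemma:energy}
Let $\chi$ and $\psi$ be smooth functions of $x$, bounded with their derivatives. Then
\begin{gather}
\frac{d}{dt}\int\chi e+\int\chi u_t^2=\int u_t\left\{\nabla\chi\cdot(a-2J)+\ep^2\Delta\chi\,\Delta u\right\},\label{loc}\\
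\int\psi^2|J|^2\le4\int\psi^2e+C\ep\|\psi\|_\infty^2\sqrt E\,\|u_t\|_2+C\ep^2\|\nabla\psi\|_\infty^2E.\label{flux}
\end{gather}
If in addition $\chi\ge0$, $|\nabla\chi|\le1/r$ and $|\Delta\chi|\le1/r^2$ for some $r\ge\ep$, then
\begin{equation}\label{leak}
\int\chi\,e(t'')\le\int\chi\,e(t')+\frac{CE\sqrt{t''}}{r}\qquad\text{whenever }0\le t'\le t''\text{ and }t''\ge\ep^2.
\end{equation}
\end{lemma}

\begin{proof}
Integrating by parts in $e_t=\ep^2\Delta u\,\Delta u_t+a\cdot\nabla u_t$, we find that
\[
\int\chi e_t=\int\chi J\cdot\nabla u_t-\ep^2\int\Delta u\,\nabla\chi\cdot\nabla u_t.
\]
A further integration by parts gives (\ref{loc}), because $\ep^2\nabla\Delta u=a-J$. Estimate (\ref{flux}) follows from Young's inequality and the identity
\[
\int\psi^2|J|^2=\int\psi^2J\cdot a+\ep^2\int\Delta u\,(\psi^2u_t+2\psi\nabla\psi\cdot J).
\]
With $\psi\equiv1$ it yields $\int_0^{t''}\|J\|_2^2\le CEt''$. Then (\ref{leak}) follows from (\ref{loc}), (\ref{global}) and the Cauchy-Schwarz inequality.
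\end{proof}

In the microscopic variables $y=(x-x_0)/\ep$ and $s=(t-t_0)/\ep^2$, the field $W:=\nabla_xu$ solves
\begin{equation}\label{micro}
W_s=-\Delta^2W+\nabla\dive a(W),
\end{equation}
and $e=\frac12(\dive W)^2+\phi(W)$. We need a rough estimate and a sharp one for equations of this type. Solutions are intended in the sense of Duhamel's formula.

\begin{lemma}[Rough estimate]\label{lemma:rough}
There exist $C$ and $\Gamma$, depending only on $d$, with the following property. Let $Y$ be a bounded solution of
\[
Y_s=-\Delta^2Y+\nabla\dive G+h,\qquad|G|\le|Y|+g,
\]
with $g$ and $h$ bounded. Let $\|\cdot\|$ be either the sup norm, or the sup norm with weight $e^{-|y-y_0|}$ for some $y_0\in\re^d$. Then
\begin{gather*}
\|Y(s)\|\le Ce^{\Gamma s}\|Y(0)\|+C\int_0^s\frac{e^{\Gamma(s-s')}}{\sqrt{s-s'}}\left(\|g(s')\|+\|h(s')\|\right)ds',\\
\|\nabla Y(s+1)\|\le C\sup_{[s,s+1]}\left(\|Y\|+\|g\|+\|h\|\right).
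\end{gather*}
\end{lemma}

\begin{proof}
The kernel $\mathcal H_s$ of $e^{-s\Delta^2}$ satisfies $\int|\nabla^j\mathcal H_s|e^{|y|}\,dy\le Cs^{-j/4}e^{Cs}$ for $j\le3$. It is enough to apply Duhamel's formula and the singular Gronwall lemma~\cite[section~7.1]{He}.
\end{proof}

For every $M>1$ we set
\[
b:=-\phi''(M)>0,\qquad\lambda(k):=bk^2-k^4,\qquad\lambda_*:=\max\lambda=b^2/4.
\]
If $\nu$ is a unit vector, the least eigenvalue of $Da(M\nu)$ is $-b$. On curl-free fields, the linearization of (\ref{micro}) at $M\nu$ acts as the scalar Fourier multiplier $-\xi\cdot Da(M\nu)\xi-|\xi|^4$, which is at most $\lambda_*$. For every $\delta>0$, the kernel $\mathcal K_s$ of the corresponding semigroup satisfies
\begin{equation}\label{kernel}
\|\mathcal K_s\|_{L^1}+\sqrt s\,\|\nabla^2\mathcal K_s\|_{L^1}\le Ce^{(\lambda_*+\delta)s}\qquad\forall s>0,
\end{equation}
uniformly in $\nu$ and locally uniformly in $M$. Indeed, the $L^1$ norm is controlled by the $H^d$ norm of the Fourier transform. For $s\ge1$ the latter is at most a polynomial in $s$ times $e^{\lambda_*s}$. For $s\le1$ we argue in the same way after rescaling $\xi$ by $s^{-1/4}$.

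\para{Approximate solutions, and proof of Proposition~\ref{prop:sharp}}

Given $f\in\D$ and an integer $j\geq 1$, let $\bar u$ be the formal Taylor polynomial in $t$, of degree $j$, of the solution to (\ref{eq}). Its coefficients are bounded in every $C^m$, uniformly for $\ep\le1$, and it solves the equation up to an error $O(t^j)$ in $C^1$. Therefore, for $t\le\ep$ the field $\overline W:=\nabla_x\bar u$ satisfies
\begin{equation}\label{approx}
|\overline W-\nabla f|\le C\ep,\qquad\left|\overline W_s+\Delta^2\overline W-\nabla\dive a(\overline W)\right|\le C\ep^j.
\end{equation}
Lemma~\ref{lemma:rough} gives $|\nabla u_\ep^f-\overline W|\le C\ep^{j-\Gamma N}$ for $t\le N\ep^2|\log\ep|$. Choosing $j>\Gamma N$ we obtain Proposition~\ref{prop:sharp}.\qed

\section{Ancient periodic solutions}\label{sec:ancient}

A field of the form $V(y\cdot\nu,s)\nu$ solves (\ref{micro}) if and only if
\begin{equation}\label{CH}
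V_s=\left(\phi'(V)-V_{yy}\right)_{yy}\qquad\text{in }\re.
\end{equation}
We denote by $\langle\cdot\rangle$ the mean of a periodic function. Periodic solutions of (\ref{CH}) preserve their mean, and the energy density $\E(V):=\langle\frac12V_y^2+\phi(V)\rangle$ satisfies
\begin{equation}\label{diss}
\frac{d}{ds}\E(V)=-\left\langle\left[(\phi'(V)-V_{yy})_y\right]^2\right\rangle.
\end{equation}

Given $M>1$ and $\delta\in(0,\lambda_*/8)$, we set
\[
\gamma:=\lambda_*-\delta,\qquad B:=\{k>0:\lambda(k)>\gamma\},
\]
so that $B$ is an open interval. A \emph{seed} is a finite sum $\sigma(y)=\sum c_k\cos(ky)$ whose frequencies are commensurable and lie in $B$. Its linear evolution is
\[
Z^\sigma(y,s):=\sum c_ke^{\lambda(k)s}\cos(ky).
\]

\begin{prop}[Ancient solutions]\label{prop:ancient}
For every seed $\sigma$ there exists a unique solution $V^\sigma$ of (\ref{CH}), defined for all $s\in\re$, such that
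\[
\|V^\sigma(s)-M-Z^\sigma(s)\|_\infty=O(e^{2\gamma s})\qquad\text{as }s\to-\infty.
\]
It is even and periodic in $y$, and its mean is $M$. For fixed frequencies it depends smoothly on the coefficients $c_k$ and continuously on $M$, and the constant in the estimate is locally uniform.
\end{prop}

\begin{proof}
Let us set $\mathcal R(Z):=\phi'(M+Z)-\phi'(M)+bZ=O(Z^2)$. Since $2\gamma>\lambda_*+\delta$, by (\ref{kernel}) the problem for $Z:=V-M$ is equivalent to
\[
Z(s)=Z^\sigma(s)+\int_{-\infty}^s\mathcal K''_{s-s'}*\mathcal R(Z(s'))\,ds'.
\]
For $s_0$ large, this is a contraction for $Z-Z^\sigma$ in a ball of the norm $\sup_{s\le-s_0}e^{-2\gamma s}\|\cdot\|_\infty$. The same is true with any exponent in $(\lambda_*+\delta,2\gamma]$ in place of $2\gamma$, so that one space serves for all nearby values of $M$. The solution extends globally because $\phi'$ is Lipschitz continuous. The remaining properties follow from uniqueness and from the implicit function theorem.
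\end{proof}

The following is the key result of the paper.

\begin{thm}[Coarsening from a narrow band]\label{thm:coarse}
There exists a negligible set $\mathcal N\subseteq(1,+\infty)$ with the following property. For every $M\in(1,+\infty)\setminus\mathcal N$, every $\delta\in(0,\lambda_*/8)$ and every $\eta>0$, there exist a seed $\sigma$ and a time $s_1$ such that $\E(V^\sigma(s_1))<\eta$.
\end{thm}

\section{Proofs of main results}\label{sec:proofs}

In this section we take Theorem~\ref{thm:coarse} for granted.

\subsection{Instantaneous staircasing (Theorems~\ref{thm:generic} and~\ref{thm:all})}

\begin{prop}\label{prop:dense}
Let $f\in\D$, let $K\subseteq\Sigma(f)$ be compact, and let $m\ge2$ and $\eta>0$. Then for every small enough $\ep$ there exists $g\in\D$ such that
\[
\|g-f\|_{C^m}<\eta,\qquad\int_Ke_\ep(u_\ep^g(t_\ep))\,dx<\eta.
\]
\end{prop}

\begin{proof}
It is enough to prove both bounds with $C\eta$ in place of $\eta$. By Fubini's theorem, for almost every $\vartheta>0$ the set where $(1+\vartheta)|\nabla f|\in\mathcal N$ is negligible. Replacing $f$ with $(1+\vartheta)f$, for a small such $\vartheta$, we can assume that $|\nabla f|\notin\mathcal N$ almost everywhere.

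\para{Choice of the parameters}
Let $K'\subseteq\Sigma(f)$ be a compact neighborhood of $K$. Let $[M_0,M_1]\subseteq(1,+\infty)$ contain in its interior the values of $|\nabla f|$ in $K'$, and let $\lambda_0$ be the minimum of $\lambda_*$ in $[M_0,M_1]$. We set
\[
N:=\frac{2m}{\lambda_0},\qquad\delta:=\min\left\{\frac{\lambda_0}{9},\frac1{6N}\right\},\qquad R:=|\log\ep|,\qquad T:=NR.
\]

Let $\mathcal U$ be the set of those $M\in(M_0,M_1)$ for which the conclusion of Theorem~\ref{thm:coarse} holds with these values of $\delta$ and $\eta$. It contains $(M_0,M_1)\setminus\mathcal N$. It is open, because the same seed works for nearby values of $M$. Hence there is a compact set $K''\subseteq K'$, with $|K'\setminus K''|<\eta$, in which $|\nabla f|\in\mathcal U$. Finitely many seeds, and a single time $s_1\ge1$, serve for all $M$ in a compact neighborhood of $|\nabla f|(K'')$. All constants below are uniform for these values of $M$.

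\para{The perturbation}
We consider a grid of cubes of side $\ep R^3$, and we select those that meet $K''$. In a selected cube $Q$ with center $x_Q$ we write $\nabla f(x_Q)=M\nu$, with $|\nu|=1$, and we consider the seed $\sigma=\sum c_k\cos(ky)$ associated with $M$. We take a cutoff $\chi_Q\in C_c^\infty(Q)$ that is equal to $1$ at distance at least $\ep$ from $\partial Q$, and whose derivatives of order $i$ are $O(\ep^{-i})$. Then we set
\[
g(x):=f(x)+\ep\sum_Q\chi_Q(x)\sum_k\frac{c_k}{k}\,e^{-\lambda(k)T}\sin\frac{k\,\nu\cdot(x-x_Q)}{\ep}.
\]
Since $\lambda(k)\ge\lambda_0/2$, we have that $\|g-f\|_{C^m}\le C\ep$. Moreover, $g\in\D$ when $\ep$ is small.

Let us fix $Q$, and let us use the variables $y=(x-x_Q)/\ep$ and $s=t/\ep^2-T$. We call $Q'$ and $Q''$ the sets of points of $Q$ whose distance from $\partial Q$, in the variable $y$, is at least $R^2$ and $2R^2$, respectively. We set
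\[
W:=\nabla_xu_\ep^g,\qquad W^*:=V^\sigma(y\cdot\nu,s)\nu,\qquad Z:=W^*-M\nu,
\]
and we take $\overline W$ as in (\ref{approx}) with $j>\Gamma N+1$. We claim that, uniformly in $Q$,
\begin{equation}\label{track}
\sup_{Q''}\left(|W-W^*|+|\nabla_y(W-W^*)|\right)\to0\qquad\text{at time }s=s_1.
\end{equation}

\para{A model problem}
Let $\widetilde W$ be equal to $\overline W$ in $Q$, and to $M\nu$ elsewhere, so that $|\widetilde W-M\nu|\le C\ep R^3$. Let $Y$ solve
\[
Y_s=-\Delta^2Y+\nabla\dive\left[a(\widetilde W+Z+Y)-a(\widetilde W)-a(M\nu+Z)+a(M\nu)\right]
\]
for $s\geq -T$, with $Y(y,-T)=Z^\sigma(y\cdot\nu,-T)\nu-Z(y,-T)=O(e^{-2\gamma T})$. The field $Y$ is curl-free. For $s\le0$ we have that $|Z|\le Ce^{\gamma s}$, and therefore the square bracket differs from $Da(M\nu)Y$ by at most
\[
C\left(\ep R^3+e^{\gamma s}+|Y|\right)|Y|+C\ep R^3e^{\gamma s}.
\]
Let $n(s)$ denote the supremum of $e^{-(\lambda_*+2\delta)s'}\|Y(s')\|_\infty$ for $s'\in[-T,s]$. From Duhamel's formula and (\ref{kernel}) we deduce that, for $s\le-s_0\le0$,
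\[
n(s)\le Ce^{-(\lambda_*-4\delta)T}+C\ep R^3e^{3\delta T}+C\left(\ep R^3+e^{-\gamma s_0}+n(s)\right)n(s).
\]
The first two terms vanish as $\ep\to0^+$, because $3\delta N\le1/2$. If $s_0$ is a large enough constant, a continuity argument shows that $\|Y(-s_0)\|_\infty\to0$.

\para{Comparison with the true solution}
The field $W-\overline W-Z-Y$ satisfies the assumptions of Lemma~\ref{lemma:rough}, with $|h|\le C\ep^j$ and with the function $g$ of that lemma equal to $2\cdot\mathbf 1_{\re^d\setminus Q}$. At time $-T$ it is bounded, and it vanishes where $\chi_Q=1$. Using weights centered at the points of $Q'$, we find that at time $-s_0$ it is bounded in $Q'$ by
\[
Ce^{\Gamma T}\left(e^{-R^2}+\ep^j\right)\to0.
\]
Thus $W(-s_0)-W^*(-s_0)\to0$ uniformly in $Q'$. Both $W$ and $W^*$ solve (\ref{micro}), and $|W|\le Ce^{\Gamma T}$ by Lemma~\ref{lemma:rough}. We apply the same lemma to $W-W^*$ in $[-s_0,s_1]$, with weights centered at the points of $Q''$, and we obtain (\ref{track}).

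\para{Conclusion}
Let us set $t_*:=\ep^2(T+s_1)$. By (\ref{track}), when $\ep$ is small the average of $e_\ep(u_\ep^g(t_*))$ in each $Q''$ is at most $2\eta$.

Let $F$ be the part of $K'$ that is not covered by the cubes $Q''$. Its neighborhood of radius $\ep R^2$ has measure at most $\eta+o(1)$, and the initial energy density is bounded. We apply (\ref{leak}) in $[0,t_*]$, with a cutoff of $F$ at scale $r\sim\ep R^2$. Since $\sqrt{t_*}/r\to0$, the energy in $F$ at time $t_*$ is at most $C\eta+o(1)$. The same bound then holds in the whole of $K'$.

Finally, $t_*\le t_\ep$ by (\ref{tep}). We conclude by applying (\ref{leak}) in $[t_*,t_\ep]$, with a fixed cutoff that is equal to $1$ in $K$ and is supported in $K'$.
\end{proof}

Theorem~\ref{thm:all} follows from Proposition~\ref{prop:dense} by a diagonal procedure. As for Theorem~\ref{thm:generic}, we set $K_j(g):=\{|\nabla g|\ge1+1/j\}$ and
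\[
\mathcal G_j:=\left\{g\in\D:\int_{K_j(g)}e_{\ep_n}(u_{\ep_n}^g(t_{\ep_n}))\,dx<\frac1j\ \text{ for some }n\ge j\right\}.
\]
For fixed $n$ the integral is upper semicontinuous with respect to $g$, and hence $\mathcal G_j$ is open. It is dense by Proposition~\ref{prop:dense}, because $K_j(g)\subseteq K_{2j}(f)$ when $g$ is close to $f$. The intersection of these sets has the required property.\qed

\subsection{Staircasing and freezing (Theorem~\ref{thm:after})}

We omit the index $n$ when no confusion is possible.

\para{Statements (1) and (2)}
The convergence in $L^2$ follows from (\ref{global}). Since $\phi(\nabla u_n(t_n))\to0$ in $L^1_{\mathrm{loc}}(\Sigma(f))$, the gradients vanish locally in measure, and their parts with $|\nabla u_n|\le A$ vanish in $L^1_{\mathrm{loc}}(\Sigma(f))$. This proves~(1).

For~(2) we apply (\ref{leak}) in $[0,t_n]$, with $0\le\chi\le1$ and $1-\chi\in C_c^\infty(\Sigma(f))$. The limsup of the energies is at most $\int\chi\,\phi(\nabla f)$, and then we let $1-\chi$ increase to $\mathbf 1_{\Sigma(f)}$.

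\para{Statement (3)}
Let $h$ be a smooth function with $0\le h\le\rho/2$ and $|\nabla h|\le1$, that vanishes in $K$ and is equal to $\rho/2$ outside a compact subset of $\Sigma(f)$. Given $\alpha>0$, we use (\ref{loc}) and (\ref{flux}) with $\psi:=e^{-\alpha h}$ and $\chi:=\psi^2$. By Young's inequality,
\[
\frac{d}{dt}\int\psi^2e+\frac12\int\psi^2u_t^2\le2\alpha^2\int\psi^2|a-2J|^2+r_n(t)\le72\alpha^2\int\psi^2e+r_n'(t),
\]
where $r_n$ and $r_n'$ vanish in $L^1$ of bounded time intervals. At time $t_n$, the limsup of $\int\psi^2e$ is at most $E_0e^{-\alpha\rho}$. Gronwall's lemma gives
\[
\limsup_{n\to+\infty}\left\{\int_Ke(t)+\frac12\int_{t_n}^t\int_Ku_t^2\right\}\le E_0\exp(72\alpha^2t-\alpha\rho).
\]
We choose $\alpha:=\rho/(144t)$, and we recall that $u_n(t_n)\to f$ in $L^2$.

\para{Statement (4)}
We can assume that $|I|>0$ and that $f'\ge1$ in the closed neighborhood of $I$ of some radius $r_0>0$. Let $I_k$ be the closed neighborhood of radius $2^{-k}r_0$. Given a small $\tau\le1$, we set
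\[
A_k:=\limsup_{n\to+\infty}\left\{\sup_{t\in[t_n,\tau]}\int_{I_k}e+\int_{t_n}^\tau\int_{I_k}u_t^2\right\}\le2E_0.
\]
It is enough to show that $A_k\to0$. Let us fix $k$ and $A\in(A_k,3E_0]$, and let us set
\[
v:=u_x,\qquad m(t):=\max_{I_k}|J(\cdot,t)|,\qquad D(t):=\int_{I_k}u_t^2=\int_{I_k}J_x^2.
\]
For $n$ large we have that $\|u(t)-f\|_{L^2(I_k)}\le\sqrt{\tau A}$ for every $t\in[t_n,\tau]$.

We begin by estimating $m$. Given $r\le|I|$, we take an interval of length $r$, contained in $I_k$, that contains a maximum point of $|J|$. Let $\chi$ be a cutoff at scale $r$, supported in that interval, with $0\le\chi\le1$ and $\int\chi\ge r/2$. Then
\[
\int\chi Jv=\int\chi\left(v\,a(v)+\ep^2v_x^2\right)-\frac{\ep^2}2\int\chi''v^2.
\]
Since $\|v\|_2^2\le\|u\|_2\|u_{xx}\|_2\le C/\ep$, the absolute value of this integral is at most $3A$ for $n$ large. On the other hand,
\[
\int\chi Jf'=\int\chi Jv+\int(\chi J)_x(u-f),
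\]
and the oscillation of $J$ in the interval is at most $\sqrt{rD}$. It follows that
\[
\frac r2\left(m-\sqrt{rD}\right)\le3A+\left(\sqrt D+\frac{Cm}{\sqrt r}\right)\sqrt{\tau A}.
\]
We choose $r:=C_1(\tau A)^{1/3}$, where $C_1$ is a large absolute constant. This is admissible if $\tau$ is small. We obtain that $m\le C\sqrt{rD}+CA/r$, and hence
\begin{equation}\label{m}
\int_{t_n}^\tau m(t)^2\,dt\le C\tau^{1/3}A^{4/3}.
\end{equation}

Next we estimate $a(v)$. We multiply $J=a(v)-\ep^2v_{xx}$ by $\chi\arctan v$, where now $\chi$ is a cutoff supported in $I_k$ and equal to $1$ in $I_{k+1/2}$. Since $a(v)^2\le a(v)\arctan v$ and $\arctan^2v\le C\phi(v)$, integrating by parts we find that
\begin{equation}\label{a}
\int_{I_{k+1/2}}a(v)^2\le Cm\sqrt A+O(\ep).
\end{equation}

Finally, we use (\ref{loc}) with $\chi=\psi^2$, where $\psi$ is supported in $I_{k+1/2}$, is equal to $1$ in $I_{k+1}$, and satisfies $|\psi'|\le C2^k$. The energy in $I_k$ at time $t_n$ vanishes in the limit. From (\ref{m}) and (\ref{a}), letting $A\to A_k$, we conclude that
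\[
A_{k+1}\le C4^k\left(\tau^{1/3}A_k^{4/3}+\tau^{2/3}A_k^{7/6}\right)\le C4^k\tau^{1/3}A_k^{7/6},
\]
where $C$ depends only on $f$ and $I$. This superlinear recursion implies that $A_k\to0$ when $\tau$ is small enough.\qed

\section{Coarsening of ancient solutions}\label{sec:core}

In this section we prove Theorem~\ref{thm:coarse}. Primes denote derivatives with respect to $y$ when they are applied to functions of $y$.

\subsection{Periodic stationary solutions}

A periodic stationary solution $P$ of (\ref{CH}) with mean $M>1$ satisfies
\begin{equation}\label{stat}
P''=\phi'(P)-\mu,\qquad\mu=\langle\phi'(P)\rangle,\qquad\mu M=\left\langle P\phi'(P)+(P')^2\right\rangle.
\end{equation}
In particular $\mu\in(0,1/2)$. For these values of $\mu$, the potential $\mathcal V(v):=\mu v-\phi(v)$ has exactly two critical points, namely a local maximum $v_-\in(0,1)$ and a local minimum $v_+>1$. Up to translations, nonconstant periodic solutions of the equation in (\ref{stat}) are parametrized by $\mu$ and $H:=\frac12(P')^2+\mathcal V(P)$ in the open set
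\[
\mathcal O:=\{(\mu,H):0<\mu<1/2,\ \mathcal V(v_+)<H<\mathcal V(v_-)\}.
\]
Let $\Theta:\mathcal O\to\re^2$ be the smooth map that gives the minimal period and the mean.

By the theorems of Sard and Fubini, for every $M>1$ outside a negligible set $\mathcal N$ there exists $\omega>0$ such that $(\ell,M)$ is a regular value of $\Theta$ for every positive $\ell\in(2\pi/\omega)\q$. From now on we fix such $M$ and $\omega$, and also $\delta$. We call \emph{admissible} the frequencies in $\omega\q$, the periods in $(2\pi/\omega)\q$, and the seeds whose frequencies are admissible. We set
\[
L_Pw:=-w''+\phi''(P)w,\qquad\A_Pz:=(L_Pz')'=(\phi''(P)z')'-z''''.
\]

\begin{lemma}[Nondegeneracy and compactness]\label{lemma:stat}
Let us consider nonconstant, even, periodic stationary solutions $P$ with mean $M$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Let $P$ have an admissible period $\ell$. If $w$ is even and $\ell$-periodic, has zero mean, and $L_Pw$ is constant, then $w=0$.
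\item If $0<e_*<e_1<\phi(M)$, then the solutions with $\E(P)\in[e_*,e_1]$ correspond to a compact subset of $\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even functions $w$ for which $L_Pw$ is constant form a plane, which consists of the directional derivatives $\partial P$ with respect to $(\mu,H)$. If $p$ is the minimal period, then $w(y+p)-w(y)=-(\partial p)P'(y)$. Thus $w$ is periodic only if $\partial p=0$, and in this case $\langle w\rangle=\partial\langle P\rangle$. Since $d\Theta$ is invertible, (1) follows.

As for~(2), for every $\vartheta>0$ we have that $\phi(v)\le\vartheta v+C_\vartheta v\phi'(v)$ for $v\ge0$. Since $P>0$, from (\ref{stat}) we deduce that $\E(P)\le\vartheta M+(C_\vartheta+1)\mu M$. Hence $\mu$ is bounded away from $0$, and the orbits are uniformly bounded. If $(\mu,H)$ approaches the boundary of $\mathcal O$, there are two cases. If the orbits shrink to a point, then this point is $M$, and $\E(P)\to\phi(M)$. Otherwise they approach a homoclinic loop, and their mean tends to $v_-<1$. Both cases are impossible.
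\end{proof}

Let $p$ be the minimal period of $P$, and let $\kappa:=2\pi/p$. We call $(\xi,p)$-\emph{Bloch} a function such that $z(y+p)=e^{i\xi p}z(y)$. After conjugation with $e^{i\xi y}$, the restrictions of $\A_P$ to these functions form a holomorphic family of operators with a fixed domain and compact resolvent, that are self-adjoint for real $\xi$. For any such family, the eigenvalues and an orthonormal basis of eigenfunctions can be chosen to be real analytic for $\xi\in\re$ (Rellich's theorem, see~\cite[Theorem~VII.3.9]{Ka}). We call \emph{branches} these analytic eigenvalues.

\begin{lemma}[An unstable branch]\label{lemma:branch}
Let $P$ be as in Lemma~\ref{lemma:stat}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $\xi\in\re\setminus\kappa\z$, then on $(\xi,p)$-Bloch functions $\A_P$ is invertible and has a positive eigenvalue.
\item If $p$ is admissible, there exist a branch $\Lambda(\xi)$ that is positive outside $\kappa\z$, and corresponding eigenfunctions $\varphi_\xi$ that are analytic in $\xi$ and do not vanish for all $\xi$. Both $\Lambda(\xi)$ and $\varphi_\xi$ are periodic in $\xi$, with period a multiple of $\kappa$.
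\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\A_Pz=0$, then $L_Pz'$ is constant, and hence zero because $e^{i\xi p}\ne1$. Since $L_PP'=0$, both Floquet multipliers of $L_P$ are equal to $1$. Thus $z'=0$, and then $z=0$.

The first Dirichlet eigenvalue of $L_P$ vanishes in a nodal interval of $P'$, which has length $p/2$. Hence it is negative in a slightly larger interval. The Bloch extension of the corresponding eigenfunction has a Bloch primitive $z$, at which the quadratic form of $\A_P$ is positive.

(2) We show that no branch changes sign at $\xi=0$. Separating even and odd parts, from Lemma~\ref{lemma:stat} we see that the kernel at $\xi=0$ is spanned by $1$ and $P$. Thus exactly two branches vanish there.

For $z=c+c'P$ we have that $(e^{i\xi y}z)'=e^{i\xi y}(c'P'+i\xi z)$, and
\[
L_P(e^{i\xi y}P')=e^{i\xi y}(-2i\xi P''+\xi^2P').
\]
Since $\langle P''P'\rangle=0$, the quadratic form of $\A_P$ at $e^{i\xi y}z$ is $O(\xi^2)$. Therefore, both branches have zero derivative at $0$.

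If one of them, say $\Lambda_1$, changes sign, then $\Lambda_1(\xi)=O(\xi^3)$. By complex conjugation, the other one is $\Lambda_1(-\xi)$. The derivatives of order $0$, $1$, $2$ with respect to $\xi$ of the two eigenfunctions, at $\xi=0$, are then solutions of $\A_Pz=0$ on the line. Their growth at infinity shows that they are six independent solutions of a fourth order equation, which is impossible.

Hence a branch $\Lambda$ that is positive at one point is positive outside $\kappa\z$. There are finitely many such branches, and translations by $\kappa\z$ permute them. It follows that $\Lambda$ is periodic, and so is its analytic eigenprojection. We obtain $\varphi_\xi$ by applying this projection to $\sum_{j\in\z}e^{i\xi jp}\psi(y-jp)$, for a suitable $\psi\in C_c^\infty(\re)$.
\end{proof}

\subsection{Setting of the contradiction}

Let $e_*$ be the infimum of $\lim_{s\to+\infty}\E(V^\sigma(s))$ over all admissible seeds. We have to prove that $e_*=0$, and we assume by contradiction that $e_*>0$. The energy tends to $\phi(M)$ as $s\to-\infty$, and therefore $e_*<\phi(M)$ by (\ref{diss}). We fix $e_1\in(e_*,\phi(M))$, and we call $\mathcal P$ the compact family in statement~(2) of Lemma~\ref{lemma:stat}.

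By compactness and statement~(1) of Lemma~\ref{lemma:branch}, there exists $c_1>0$ with the following property.
\begin{itemize}
\item[$(*)$] For every $P\in\mathcal P$, every interval of length $|B|$ contains a subinterval in which all positive branches of $\A_P$ are at least $c_1$.
\end{itemize}
Indeed, it is enough to stay at distance $\frac15\min\{|B|,\min_{\mathcal P}\kappa\}$ from $\kappa\z$.

Let $\sigma$ be any admissible seed whose limit energy is at most $e_1$. We write $V:=V^\sigma$ and $q:=\phi''(V)$, and we fix an admissible period $\ell$ of $V$. The orbit is precompact, and by (\ref{diss}) its limit set is a connected set of stationary solutions. By Lemma~\ref{lemma:stat} these are hyperbolic in the class of even $\ell$-periodic functions with mean $M$. Therefore, $V(s)$ converges to some $P\in\mathcal P$, and by the stable manifold theorem~\cite[section~5.2]{He} there exists $\gamma_0>0$ such that $V(s)-P=O(e^{-\gamma_0s})$ in every $C^r$.

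We say that a periodic function \emph{has an expansion} if, for every $K$, it is a finite sum of terms $s^me^{\theta s}\psi(y)$, with $m\in\mathbb N$, $\theta\in\re$ and $\psi$ smooth, up to a remainder $O(e^{-Ks})$ in every $C^r$ as $s\to+\infty$.

\begin{lemma}[Expansions]\label{lemma:exp}
The function $V$ has an expansion. If $G$ has an expansion, then so does every smooth periodic solution with zero mean of $w_s=(-w''+qw+G)''$. Here $w$ and $G$ may have any multiple of $\ell$ as their period.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be self-adjoint with compact resolvent. Let $\Pi$ be the projection onto its kernel, and let $\mathcal S$ be its inverse on the orthogonal complement, extended by zero. Then $(\mathcal T\pm\partial_s)\Psi=s^m\psi$ has the polynomial solution
\begin{equation}\label{poly}
\Psi=\sum_{j=0}^m(\mp1)^j\,\partial_s^j(s^m)\,\mathcal S^{j+1}\psi\pm\frac{s^{m+1}}{m+1}\Pi\psi.
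\end{equation}

Let us consider $z_s=\A_Pz+h$, where $h$ is a finite sum as above up to $O(e^{-Ks})$. We subtract the solutions given by (\ref{poly}), and we expand the rest in eigenfunctions. We find that $z$ is such a sum up to $O(e^{-K's})$, for every $K'<K$.

The periodic primitives of $V-P$ and $w$ solve equations of this form. Their right-hand sides depend on the unknown only through terms that carry an additional factor $O(e^{-\gamma_0s})$. Starting from an exponential bound, each application of the previous remark improves the remainder by $e^{-\gamma_0s/2}$.
\end{proof}

\subsection{A narrow band excites a fast mode}

Let us set $\A(s)z:=(q(\cdot,s)z')'-z''''$, and let $\Lambda$ and $\varphi_\xi$ be given by Lemma~\ref{lemma:branch}. In this subsection all norms are computed in $(0,\ell)$.

\begin{lemma}[Adjoint solutions]\label{lemma:adjoint}
There exists a family $\zeta_\xi(y,s)$ of $(\xi,\ell)$-Bloch solutions of
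\begin{equation}\label{adj}
-\partial_s\zeta=\A(s)\zeta\qquad\forall s\in\re
\end{equation}
that is holomorphic and periodic in $\xi$ in a strip around the real axis. For every real $\xi$ outside a discrete set, $\zeta_\xi$ is not zero and $\|\zeta_\xi(s)\|_2=O(e^{-\Lambda(\xi)s})$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
Equation (\ref{adj}) is well posed for decreasing $s$. By the energy estimate, its propagator from time $s'$ to time $s\le s'$ has norm at most $Ce^{\Gamma_1(s'-s)}$ when $|\operatorname{Im}\xi|\le1$. It is holomorphic in $\xi$. We fix $K>\Gamma_1+\max\Lambda+3$, and we write
\[
q=\phi''(P)+\tilde q+O(e^{-Ks}),
\]
where $\tilde q$ is a finite sum of terms $s^me^{-\theta s}\psi(y)$ with $\theta\ge\gamma_0$. We set $\zeta^0:=e^{-\Lambda(\xi)s}\varphi_\xi$, and we solve recursively
\[
(-\partial_s-\A_P)\zeta^{r+1}=\left(\tilde q\,(\zeta^r)'\right)'.
\]
The right-hand side is a finite sum of terms $s^me^{-(\Lambda(\xi)+\theta)s}\psi_\xi(y)$, with $\theta\ge(r+1)\gamma_0$. For each of them we use (\ref{poly}), with $\mathcal T=\Lambda(\xi)+\theta-\A_P$ acting on $(\xi,\ell)$-Bloch functions.

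By Rellich's theorem, each branch of $\mathcal T$ either vanishes identically or has isolated zeros. Therefore, outside a discrete set, $\Pi$ agrees with a holomorphic function of $\xi$, and $\mathcal S$ with a meromorphic one. Both are periodic. It follows that each $\zeta^r$ is meromorphic and periodic near the real axis.

If $r\gamma_0\ge K$, then $\zeta^0+\dots+\zeta^r$ solves (\ref{adj}) up to $O(e^{-(K-2)s})$ in a thin strip. We multiply it by a nonzero trigonometric polynomial $\varpi(\xi)$ that cancels the real poles. Then we correct the error by Duhamel's formula from $s=+\infty$, which converges because $K-2>\Gamma_1$. For real $\xi$ outside a discrete set, the resulting solution is $e^{-\Lambda(\xi)s}(\varpi(\xi)\varphi_\xi+o(1))$ as $s\to+\infty$.
\end{proof}

\begin{prop}[Excitation]\label{prop:excite}
There exists an admissible $k\in B$ such that the derivative $w_1$ of $V^{\sigma+\alpha\cos(ky)}$ with respect to $\alpha$, at $\alpha=0$, satisfies
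\[
\liminf_{s\to+\infty}e^{-c_1s}\|w_1(s)\|_\infty>0.
\]
\end{prop}

\begin{proof}
Let us assume that this is false.

\para{Orthogonality}
For every $k\in\pm B$, the argument of Proposition~\ref{prop:ancient} provides a unique solution of $w_s=(-w''+qw)''$ such that $w=e^{iky+\lambda(k)s}+O(e^{2\gamma s})$ as $s\to-\infty$. By uniqueness it is $(k,\ell)$-Bloch, and when $k$ is admissible its real part is the function $w_1$ associated with $|k|$. If $e^{ik\ell}$ is not real, then $\|w\|_\infty\le C_k\sup_{\re}|w_1|$, and $w$ has a Bloch primitive $z_k$ that solves $z_s=\A(s)z$.

For every $m\in\z$ we set $k:=\xi+2\pi m/\ell$ and
\[
\hat\zeta_m(\xi,s):=\frac1\ell\int_0^\ell\zeta_\xi(y,s)e^{-iky}\,dy.
\]
For real $\xi$, the scalar product of $\zeta_\xi(s)$ and $z_k(s)$ does not depend on $s$. If $k\in\pm B$ is admissible and $\Lambda(\xi)\ge c_1$, then letting $s\to+\infty$ we see that this product vanishes, apart from a discrete set of exceptions.

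Now we let $s\to-\infty$. In this limit $q+b=O(e^{\gamma s})$ in $C^1$. The energy estimate, the inequality $\|\zeta'\|_2^2\le\|\zeta\|_2\|\zeta''\|_2$, and parabolic smoothing show that
\begin{equation}\label{beta}
\sup_{\xi\in\re}\|\zeta_\xi(s)\|_{H^1}\le Ce^{\beta|s|}\qquad\forall s\le0
\end{equation}
holds with $\beta=\lambda_*+\delta$, which is less than $2\gamma$. Hence the scalar product is a nonzero multiple of
\[
\pi_m(\xi):=\lim_{s\to-\infty}e^{\lambda(k)s}\hat\zeta_m(\xi,s).
\]
Recalling $(*)$, we conclude that for every $m$, and for each of the conditions $k\in B$ and $k\in-B$, the function $\pi_m$ vanishes in a dense subset of an interval where that condition holds.

\para{Improvement of the exponent}
We claim that, if (\ref{beta}) holds for some $\beta\le\lambda_*+\delta$, then it holds also for $\beta-\gamma/2$. To this end, we observe that
\begin{equation}\label{ode}
-\partial_s\hat\zeta_m=\lambda(k)\hat\zeta_m+F_m,\qquad|F_m|\le C|k|\,e^{\gamma s}\|\zeta_\xi(s)\|_{H^1}.
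\end{equation}
In the strip of Lemma~\ref{lemma:adjoint}, the norm $\|\zeta_\xi(s)\|_{H^1}$ grows at most exponentially as $s\to-\infty$. By the three lines theorem, in a thinner strip it is at most $Ce^{(\beta+\gamma/4)|s|}$. It follows that
\[
\pi_m(\xi)=\hat\zeta_m(\xi,0)+\int_{-\infty}^0e^{\lambda(k)s}F_m(\xi,s)\,ds
\]
exists, and is real analytic, when $k$ lies in
\[
S:=\{k\in\re:\lambda(k)>\beta-\gamma/2\}.
\]
Since $4\delta<\gamma$, each connected component of $S$ contains $B$ or $-B$. By the previous step, $\pi_m(\xi)=0$ whenever $k\in S$.

For $k\in S$ we can thus integrate (\ref{ode}) from $-\infty$, and we obtain that $|\hat\zeta_m|\le Ce^{(\beta-\gamma)|s|}$. For each $\xi$ this involves a bounded number of indices. For $k\notin S$ we integrate (\ref{ode}) from $0$, and we obtain that
\[
|\hat\zeta_m(\xi,s)|\le e^{(\beta-\gamma/2)|s|}\left(|\hat\zeta_m(\xi,0)|+\frac{C|k|}{1+k^4}\right).
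\]
Summing the squares we find the improved bound in $L^2$, and then in $H^1$ by smoothing. This proves the claim. Therefore, (\ref{beta}) holds for every $\beta\in\re$.

\para{Backward uniqueness}
We conclude with the classical argument of~\cite{BT}. Let us fix a real $\xi$ such that $\zeta:=\zeta_\xi$ is not zero, and let us reverse time. Then
\[
\zeta_\tau=-\mathcal B\zeta+C_0\zeta+h,\qquad\mathcal B:=\partial_y^4+b\partial_y^2+C_0,
\]
where $C_0$ is so large that $\mathcal B$ is coercive, and $\|h\|_2\le Ce^{-\gamma\tau}(\mathcal B\zeta,\zeta)^{1/2}$. As long as $\zeta\neq 0$, the quotient $Q:=(\mathcal B\zeta,\zeta)/\|\zeta\|_2^2$ satisfies
\[
Q_\tau=\frac{-2\|(\mathcal B-Q)\zeta\|_2^2+2\operatorname{Re}(h,(\mathcal B-Q)\zeta)}{\|\zeta\|_2^2}\le Ce^{-2\gamma\tau}Q.
\]
Hence $Q$ is bounded, and $\|\zeta(\tau)\|_2\ge ce^{-C\tau}$ for some $c>0$. This contradicts (\ref{beta}) with $\beta<-C$.
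\end{proof}

\subsection{A definite loss of energy}

Let $k$ be given by Proposition~\ref{prop:excite}, and let $V^\alpha:=V^{\sigma+\alpha\cos(ky)}$. The period of these solutions may be huge, and the excited mode need not be the fastest one. We show that nevertheless the energy density drops by an amount that does not depend on $\sigma$ and $k$. We call \emph{uniform} the constants that depend only on $M$, $\delta$, $e_*$, $e_1$. In particular, $c_1$ is uniform.

\para{Expansion to high order}
We fix a uniform integer $N$ such that $Nc_1\ge\Gamma+1$, where $\Gamma$ is the constant in Lemma~\ref{lemma:rough}. The Taylor coefficients $w_1,\dots,w_N$ of $V^\alpha$ at $\alpha=0$ have zero mean, and they solve
\[
\partial_sw_n=(-w_n''+qw_n+G_n)'',\qquad G_n:=\sum_{r=2}^n\frac{\phi^{(r+1)}(V)}{r!}\sum_{n_1+\dots+n_r=n}w_{n_1}\cdots w_{n_r}.
\]
By Lemma~\ref{lemma:exp}, each $w_n$ has an expansion. Let $s^{m_n}e^{\theta_ns}$ be the order of its leading term, if there is one. Let $(\theta,m)$ be the lexicographic maximum of the pairs $(\theta_n/n,m_n/n)$. Then $m\ge0$, and $\theta\ge c_1$ by Proposition~\ref{prop:excite}. Setting $\rho(s):=A(1+s)^me^{\theta s}$, for a suitable $A>0$ we have that
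\[
\frac{w_n(s)}{\rho(s)^n}\to\Psi_n\quad\text{in every }C^r,\qquad\max_{n\le N}\|\Psi_n\|_\infty=1.
\]
Passing to the limit in the equations, we find that
\begin{equation}\label{Psi}
n\theta\Psi_n=(L_P\Psi_n+\overline G_n)'',
\end{equation}
where $\overline G_n$ is defined as $G_n$, with $P$ and $\Psi_i$ in place of $V$ and $w_i$. Applying Lemma~\ref{lemma:rough} to $e^{n\theta s}\Psi_n$ in $[-1,0]$, we obtain a uniform bound for $\|\Psi_n'\|_\infty$.

\para{The profiles are spread out}
The period of $\Psi_n$ is a multiple of $p$. Thus $\Psi_n$ is a finite orthogonal sum of $(\xi,p)$-Bloch functions with distinct multipliers $e^{i\xi p}$. The multipliers that appear in $\overline G_n$ are products of those that appear in $\Psi_1,\dots,\Psi_{n-1}$. Any other component of $\Psi_n$ solves the homogeneous version of (\ref{Psi}), which is an ordinary differential equation of order four with $p$-periodic coefficients. Hence there are at most four other components.

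By induction, each $\Psi_n$ has at most $K_N$ components, where $K_N$ depends only on $N$. The modulus of each component is $p$-periodic, and therefore
\[
\int_y^{y+p}\Psi_n^2\le K_N\,p\,\langle\Psi_n^2\rangle\qquad\forall y\in\re.
\]
We apply this inequality to an index with $\|\Psi_n\|_\infty=1$. Since $\Psi_n'$ is uniformly bounded and $p$ lies in a compact subset of $(0,+\infty)$, we obtain a uniform positive lower bound for $\langle\Psi_n^2\rangle$.

Let us set $\Phi(\beta):=\sum_{n=1}^N\beta^n\Psi_n$. By the equivalence of norms on polynomials of degree $N$, there exists a uniform $c_2>0$ such that
\begin{equation}\label{big}
\max_{0\le\beta\le\beta_0}\langle\Phi(\beta)^2\rangle^{1/2}\ge c_2\beta_0^N\qquad\forall\beta_0\in(0,1].
\end{equation}

\para{The remainder}
Given $\beta\in(0,1/2]$ and a large time $S$, we choose $\alpha:=\beta/\rho(S)$, and we set
\[
Y:=V^\alpha-V-\sum_{n=1}^N\alpha^nw_n,\qquad\bar\rho(s):=\max_{n\le N}\|w_n(s)\|_\infty^{1/n}.
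\]
Since $\bar\rho(s)/\rho(s)\to1$, we have that $\alpha\bar\rho\le1$ in $[0,S]$ when $S$ is large. By Taylor's formula, $Y$ satisfies the assumptions of Lemma~\ref{lemma:rough} in $[0,S]$, with $h=0$ and $g=C_N(\alpha\bar\rho)^{N+1}$. Moreover, $Y(0)=O(\alpha^{N+1})$.

Now we observe that $(N+1)\theta\ge\Gamma+1$, and that $\rho(s)\le\rho(S)e^{\theta(s-S)}$ for $s\le S$. Therefore, the contribution of any bounded time interval vanishes as $S\to+\infty$. For every fixed $\tau\ge0$ we conclude that
\begin{equation}\label{rem}
\limsup_{S\to+\infty}\left\|V^\alpha(S-\tau)-P-\Phi(\beta e^{-\theta\tau})\right\|_\infty\le C_2\left(\beta e^{-\theta\tau}\right)^{N+1},
\end{equation}
where $C_2$ is uniform.

\para{Conclusion of the proof of Theorem~\ref{thm:coarse}}
We fix uniform constants $\beta_0\le1/2$ and $\tau_0>0$ such that
\[
C_2\beta_0\le\frac{c_2}4,\qquad(N+C_2)e^{-c_1\tau_0}\le\frac{c_2\beta_0^N}4,
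\]
and we choose $\beta$ that realizes the maximum in (\ref{big}). From (\ref{rem}) with $\tau=0$ and $\tau=\tau_0$ we deduce that, when $S$ is large, the difference $U:=V^\alpha(S)-V^\alpha(S-\tau_0)$ satisfies
\[
\langle U^2\rangle^{1/2}\ge\frac{c_2\beta_0^N}4.
\]

On the other hand, $U=X'$, where $X$ is the integral of $(\phi'(V^\alpha)-V^\alpha_{yy})_y$ over $[S-\tau_0,S]$. Let $\Delta\E$ be the energy lost by $V^\alpha$ in this interval. By (\ref{diss}), and since the energy is at most $\phi(M)$,
\[
\langle U^2\rangle\le\langle X^2\rangle^{1/2}\langle(U')^2\rangle^{1/2}\le(\tau_0\,\Delta\E)^{1/2}\cdot2\sqrt{2\phi(M)}.
\]
Hence $\Delta\E\ge c_3$ for a uniform constant $c_3>0$.

As $S\to+\infty$ we have that $\alpha\to0$. By monotonicity of the energy and continuous dependence on $\alpha$, the limsup of $\E(V^\alpha(S-\tau_0))$ is at most $\E(P)$. Since $\sigma+\alpha\cos(ky)$ is an admissible seed, it follows that
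\[
e_*\le\E(P)-c_3.
\]
But $c_3$ does not depend on $\sigma$, and we can choose $\sigma$ so that $\E(P)<e_*+c_3$. This contradiction proves that $e_*=0$.\qed

\section{Future perspectives and open problems}\label{sec:open}

The perturbation of Proposition~\ref{prop:dense} is tuned to a single value of $\ep$. This is why Theorem~\ref{thm:generic} provides only a subsequence.

\begin{open}[The whole family]
Determine whether instantaneous staircasing holds along every sequence $\ep_n\to0^+$ for almost every smooth datum, with respect to a natural measure. In the opposite direction, determine whether a dense set of smooth data can avoid freezing, for a locally uniform time, along some sequence. In dimension one, in view of Theorem~\ref{thm:generic} and of Baire's theorem, a deviation of locally uniform size would disprove De Giorgi's conjecture.
\end{open}

Simulations suggest that the staircase does not spread beyond $\Sigma(f)$, but equation (\ref{eq}) has no maximum principle that prevents this.

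\begin{open}[The subcritical region]
Determine whether equality holds in statement~(2) of Theorem~\ref{thm:after}.
\end{open}

In higher dimension the steps that we construct are layers, along which diffusion might still take place.

\begin{open}[Freezing in higher dimension]
Determine whether statement~(4) of Theorem~\ref{thm:after} has a counterpart for $d\ge2$.
\end{open}

\end{document}
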